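\documentclass[journal]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\bfc}{{\boldsymbol c}}
\newcommand{\bfy}{{\boldsymbol y}}
\newcommand{\bfY}{{\boldsymbol Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Pe}{P_{\mathrm{e}}}
\newcommand{\dH}{\mathrm{d_H}}
\newcommand{\uD}{\underline{D}}
\newcommand{\I}{{\mathrm{I}}}
\newcommand{\J}{{\mathrm{J}}}

\allowdisplaybreaks
\begin{document}

\title{A Short Proof of the Bee-Identification\\ Error Exponent with Absentee Bees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tandon, Tan and Varshney showed that when a fixed fraction of the bees are absent, the bee-identification error exponent at rate $R$ equals $\max\{0,E(R)-R\}$, where $E$ is the reliability function of the channel, and that independent barcode decoding attains it. This work gives a short, self-contained proof of their theorem. By drawing the noise before choosing the absent bees, we show that for \emph{every} codebook with $m$ barcodes, the optimal identification error probability is within a constant factor of $\min\{1,m\Pe\}$, where $\Pe$ is the ordinary decoding error probability of the same codebook. The exponent follows on taking logarithms. The proof uses no property of the reliability function, and applies to all discrete memoryless channels. The same idea recovers the strong converse, with a doubly exponential bound on the probability of correct identification.
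\end{abstract}

\begin{IEEEkeywords}
Bee-identification problem, absentee bees, error exponent, finite-length bounds, strong converse.
\end{IEEEkeywords}

\section{Introduction}

In the bee-identification problem~\cite{TTV19}, each of $m$ bees carries a barcode, and the bees are to be recognized from a single noisy picture of the hive. In the version with absentee bees~\cite{TTV20}, an unknown set of $k$ bees does not appear in the picture, where $1\le k\le m-1$. The observer sees $m-k$ corrupted barcodes in random order, and must name the owner of each one.

Write $[m]\triangleq\{1,\ldots,m\}$. The barcodes $\bfc_1,\ldots,\bfc_m\in\{0,1\}^n$ are the rows of a codebook $\cC$, which is known to the decoder. Let $\Upsilon$ be the set of injective maps from $[m-k]$ to $[m]$. The channel draws $\pi$ uniformly from $\Upsilon$, and places bee $\pi(i)$ in position $i$. A bee is \emph{present} if it lies in the image of $\pi$, and \emph{absent} otherwise. The barcodes of the present bees pass through a binary symmetric channel BSC($p$), with $0<p<1/2$, so that the received words $\tilde{\bfc}_1,\ldots,\tilde{\bfc}_{m-k}$ satisfy
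\begin{equation}
\Pr\{\tilde{\bfc}_1,\ldots,\tilde{\bfc}_{m-k}\mid\pi\}=\prod_{i=1}^{m-k}p^{d_i}(1-p)^{n-d_i}, \label{eq:law}
\end{equation}
where $d_i\triangleq\dH(\tilde{\bfc}_i,\bfc_{\pi(i)})$ and $\dH$ is the Hamming distance.

The problem without absentees was introduced by Tandon, Tan and Varshney~\cite{TTV19}, who found that joint decoding of the barcodes gives a better exponent than independent decoding. For that setting, Tamir and Merhav~\cite{TM21} obtained exponents for more general channels and decoders, while Kiah, Vardy and Yao~\cite{KVY} implemented joint decoding efficiently through bipartite matching. A variant with several reads of each barcode was studied in~\cite{CKVY23}, and the connection with DNA storage is surveyed in~\cite[Sec.~4.3.1]{SH22}.

The work closest to the present one is~\cite{TTV20}, which determined the exponent with absentee bees, and contains the only earlier proof of that result known to us. Its converse first fixes $\pi$, and treats each present bee together with the $k$ absent ones as a small code. An ordering argument and a counting argument over $\Upsilon$ show that, for most $\pi$, many present bees have a sufficiently large error probability in their small codes. Shulman's inequality then gives a lower bound in terms of the best code with $\lfloor k\varepsilon\rfloor$ codewords, for a parameter $0<\varepsilon<1/2$. The upper bound, however, involves $m$ codewords. To match the two, \cite{TTV20} proves that the reliability function is continuous, using two list-decoding theorems of Shannon, Gallager and Berlekamp~\cite{SGB67}.

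\subsection{The Error Exponent with Absentee Bees}

A decoder $\phi$ turns the received words into a map $\nu:[m-k]\to[m]$. Its bee-identification error probability is
\begin{equation*}
D(\cC,p,k,\phi)\triangleq\Pr\{\nu\ne\pi\},
\end{equation*}
where both $\pi$ and the noise are random. With $\mathscr{C}(n,m)$ denoting the set of binary $m\times n$ matrices, let
\begin{equation*}
\uD(n,m,p,k)\triangleq\min_{\cC\in\mathscr{C}(n,m)}\,\min_{\phi}\,D(\cC,p,k,\phi).
\end{equation*}
In all asymptotic statements, $R>0$ and $0<\alpha<1$ are fixed, and
\begin{equation}
m=\lceil2^{nR}\rceil,\qquad k=\lfloor\alpha m\rfloor. \label{eq:scaling}
\end{equation}
Following~\cite{TTV20}, the bee-identification exponent is
\begin{equation}
E_{\uD}(R,p,\alpha)\triangleq\limsup_{n\to\infty}-\frac1n\log\uD(n,m,p,k). \label{eq:ED}
\end{equation}
Logarithms have base $2$, while $\exp$ has base $e$.

\subsection{Our Contributions}

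We give a new proof of the exponent formula~\cite[Thm.~1]{TTV20}, stated here as Theorem~\ref{thm:main}. The idea is to look at the noise first. Suppose that all $m$ barcodes are read, including those of the bees that will turn out to be absent, and that some bee $j$ is misread as $j'$. Only then choose the absent bees. With probability about $\alpha(1-\alpha)$, bee $j$ is present and bee $j'$ is absent, and in that case the joint decoder fails too.

One such pair is enough. The resulting lower bound (Lemma~\ref{lem:lower}) involves the same codebook as the upper bound, and the two differ by a constant factor. The small codes, the ordering and counting arguments, the continuity of the reliability function, and the list-decoding theorems are therefore not needed. The whole proof is in Appendices~\ref{app:upper}--\ref{app:main}.

Several ingredients come from earlier work. The union bound in Lemma~\ref{lem:upper} is that of~\cite[Lem.~1]{TTV20}. The error event in which one present bee is taken for an absent one is from~\cite[App.~B]{TTV20}, which also uses the standard exponential estimate for a union of independent events. Independent error indicators, one for each codeword, appear in the analysis of independent decoding in~\cite[App.~A]{TM21}. What we add is the step of selecting one confused pair before the absent bees are drawn.

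Secondly, by applying this step to disjoint groups of bees, we recover the capacity and the strong converse of~\cite[Thm.~2]{TTV20}, with a doubly exponential rate of convergence (Theorem~\ref{thm:cap}). Lastly, we show that the exponent formula holds for every discrete memoryless channel, without the condition on the channel imposed in~\cite{TTV20}.

\section{Bounds on the Error Probability}

This section bounds the identification error probability of a fixed codebook from both sides. The bounds are expressed through
\begin{equation*}
\Pe(\cC,p)\triangleq1-\frac1m\sum_{\bfy\in\{0,1\}^n}\max_{j\in[m]}\Pr\{\bfy\mid\bfc_j\}.
\end{equation*}
This is the error probability when one uniformly chosen codeword of $\cC$ is sent over BSC($p$) and decoded to a nearest codeword. It does not depend on how ties are broken.

\subsection{Upper bound from independent decoding}

The independent decoder $\phi_{\I}$ takes $\nu(i)$ to be the index of a codeword nearest to $\tilde{\bfc}_i$, separately for each $i$. Ties may be broken at random, as in~\cite{TTV20}, or by a fixed rule.

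\begin{lemma}\label{lem:upper}
Every $\cC\in\mathscr{C}(n,m)$ satisfies
\begin{equation*}
D(\cC,p,k,\phi_{\I})\le\min\{1,\,(m-k)\Pe(\cC,p)\}.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:upper}.
\end{IEEEproof}

\subsection{Lower bound from joint decoding}

The joint decoder $\phi_{\J}$ outputs a map $\sigma\in\Upsilon$ that minimizes
\begin{equation}
\sum_{i=1}^{m-k}\dH(\tilde{\bfc}_i,\bfc_{\sigma(i)}). \label{eq:cost}
\end{equation}
By~\eqref{eq:law}, this is maximum likelihood decoding. Since $\pi$ is uniform, it has the least error probability among all decoders, whichever rule is used for ties. We let $\phi_{\J}$ choose the minimizer for which $(\sigma(1),\ldots,\sigma(m-k))$ is lexicographically first.

\begin{lemma}\label{lem:lower}
Every $\cC\in\mathscr{C}(n,m)$ and every decoder $\phi$ satisfy
\begin{equation*}
D(\cC,p,k,\phi)\ge\frac{k(m-k)}{m(m-1)}\big[1-\exp(-m\Pe(\cC,p))\big].
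\end{equation*}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:lower}.
\end{IEEEproof}

\section{The Exponent and the Optimality of Independent Decoding}

Let $\Pe(n,m,p)$ be the minimum of $\Pe(\cC,p)$ over $\mathscr{C}(n,m)$. The reliability function of BSC($p$) is~\cite{Gallager68}
\begin{equation}
E(R,p)\triangleq\limsup_{n\to\infty}-\frac1n\log\Pe(n,\lceil2^{nR}\rceil,p). \label{eq:RF}
\end{equation}
We write $|x|^+\triangleq\max\{0,x\}$. The main theorem needs only this definition and the two lemmas above.

\begin{theorem}[{\cite[Thm.~1]{TTV20}}]\label{thm:main}
Let $R>0$, $0<p<1/2$ and $0<\alpha<1$. Then
\begin{equation*}
E_{\uD}(R,p,\alpha)=|E(R,p)-R|^+,
\end{equation*}
and there is a sequence of codebooks for which the independent decoder $\phi_{\I}$ attains this exponent.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\begin{remark}
The proof compares error probabilities at each blocklength. It is therefore unchanged if $\liminf$ replaces $\limsup$ in~\eqref{eq:ED} and~\eqref{eq:RF}.
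\end{remark}

\begin{remark}
Independent decoding is nearly optimal for \emph{every} codebook. Since $1-e^{-x}\ge\frac12\min\{1,x\}$ for $x\ge0$, Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
\begin{equation*}
D(\cC,p,k,\phi_{\I})\le\frac{2m(m-1)}{k(m-k)}\,D(\cC,p,k,\phi_{\J}).
\end{equation*}
Under~\eqref{eq:scaling}, the factor tends to $2/(\alpha(1-\alpha))$.
\end{remark}

\subsection{Capacity and the strong converse}

For $0\le\epsilon<1$, the $\epsilon$-capacity is defined in~\cite{TTV20} by
\begin{equation*}
C_{\uD}(p,\alpha,\epsilon)\triangleq\sup\Big\{R:\liminf_{n\to\infty}\uD(n,m,p,k)\le\epsilon\Big\},
\end{equation*}
with $m$ and $k$ as in~\eqref{eq:scaling}. The function $E(R,p)$ is positive for $0<R<1-H(p)$, where $H$ is the binary entropy function~\cite[Ch.~5]{Gallager68}. It is also bounded, non-increasing and continuous for $R>0$ (Appendix~\ref{app:cont}). Hence $E(R,p)-R$ is strictly decreasing and has exactly one positive zero, which we call $R_p^*$. This is our only use of continuity.

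The bound in Lemma~\ref{lem:lower} stays away from $1$, because it relies on a single pair of bees. For a strong converse we use many disjoint pairs.

\begin{lemma}\label{lem:groups}
Let $s$ and $t$ be positive integers with $st\le m$ and $2t\le\min\{k,m-k\}$, and put
\begin{equation*}
\beta\triangleq\frac{(k-2t)(m-k-2t)}{m^2},\quad q\triangleq1-e^{-s\Pe(n,s,p)}.
\end{equation*}
Then $1-\uD(n,m,p,k)\le(1-\beta q)^t$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:groups}.
\end{IEEEproof}

\begin{theorem}\label{thm:cap}
Let $0<\alpha<1$ and $0\le\epsilon<1$. Then $C_{\uD}(p,\alpha,\epsilon)=R_p^*$. Moreover, if $0<\delta<R-R_p^*$, then for all large $n$,
\begin{equation}
1-\uD(n,m,p,k)\le\exp(-2^{n\delta}). \label{eq:double}
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:cap}.
\end{IEEEproof}

\subsection{Extension to discrete memoryless channels}

Let $W$ be any discrete memoryless channel, with barcodes taken over its input alphabet, and define all quantities with $W$ in place of BSC($p$). In both decoders, replace $\dH(\bfy,\bfc)$ by the cost $-\log W^n(\bfy\mid\bfc)\in[0,\infty]$. Almost surely, each noisy word has finite cost with respect to its own barcode, so lowering one term of~\eqref{eq:cost} at $\sigma=\pi$ still lowers the sum. Appendices~\ref{app:upper}--\ref{app:main} then apply as written, and give
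\begin{equation*}
E_{\uD}(R,W,\alpha)=|E(R,W)-R|^+
\end{equation*}
for every $R>0$, where both sides may be infinite. In~\cite[Sec.~III-D]{TTV20}, this formula is stated for channels with an output symbol that every input can produce. That condition was imposed to secure continuity, and so it can be dropped.

\section{Reflections}

Joint decoding can repair a misread barcode only when the wrong identity belongs to another bee in the picture. Absence is independent of the noise, so with constant probability there is no such bee. This accounts for both the optimality of independent decoding and the fact that the exponent does not depend on $\alpha$.

The proof of Theorem~\ref{thm:main} also allows the absent fraction to vary with $n$, provided that $k(m-k)/m^2=2^{-o(n)}$. When $k/m$ decays exponentially, Lemmas~\ref{lem:upper} and~\ref{lem:lower} no longer match, and we do not determine the exponent in that regime.

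\appendices

\section{Proof of Lemma~\ref{lem:upper}}\label{app:upper}
\begin{IEEEproof}
For each position $i$, the index $\pi(i)$ is uniform on $[m]$, so $\Pr\{\nu(i)\ne\pi(i)\}=\Pe(\cC,p)$. Apply the union bound over the $m-k$ positions.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:lower}}\label{app:lower}
\begin{IEEEproof}
It suffices to treat the optimal decoder $\phi_{\J}$. Send all $m$ barcodes through the channel independently, and let $\bfY_j$ be the output for $\bfc_j$. Then draw $\pi$ independently of $\bfY\triangleq(\bfY_1,\ldots,\bfY_m)$, and set $\tilde{\bfc}_i=\bfY_{\pi(i)}$. Since $\pi$ is injective, this reproduces the law~\eqref{eq:law}.

Call $j'$ a \emph{rival} of $j$ if $\dH(\bfY_j,\bfc_{j'})<\dH(\bfY_j,\bfc_j)$, or if these distances are equal and $j'<j$.

\emph{If a present bee has an absent rival, then $\phi_{\J}$ errs.} Indeed, suppose that $j=\pi(i)$ has an absent rival $j'$, and change the value of $\pi$ at $i$ to $j'$. The new map is injective, because $j'$ is absent. Either it has a smaller cost~\eqref{eq:cost} than $\pi$, or it has the same cost and is lexicographically earlier. In both cases $\phi_{\J}$ does not output $\pi$.

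Let $a_j$ be the probability that $j$ has a rival. This is the probability that nearest-codeword decoding, with ties going to the smallest index, misreads $\bfY_j$. Hence $\sum_ja_j=m\Pe(\cC,p)$. Whether $j$ has a rival depends only on $\bfY_j$, so the event $\mathcal{B}$ that some bee has a rival satisfies
\begin{equation}
\Pr\{\mathcal{B}\}=1-\prod_{j=1}^m(1-a_j)\ge1-\exp(-m\Pe(\cC,p)). \label{eq:B}
\end{equation}

Now condition on any value of $\bfY$ in $\mathcal{B}$, and fix one bee $j$ and one rival $j'$ of it. The map $\pi$ is still uniform, so $j$ is present and $j'$ is absent with probability $\frac{m-k}{m}\cdot\frac{k}{m-1}$. Therefore
\begin{equation*}
D(\cC,p,k,\phi_{\J})\ge\frac{k(m-k)}{m(m-1)}\Pr\{\mathcal{B}\},
\end{equation*}
and the lemma follows from~\eqref{eq:B}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
\begin{IEEEproof}
Take $n$ large enough that $k\ge1$. Let $\cC_n$ attain $\Pe(n,m,p)$, and put $\mu_n\triangleq\min\{1,m\Pe(n,m,p)\}$. Lemmas~\ref{lem:upper} and~\ref{lem:lower}, together with $1-e^{-x}\ge\frac12\min\{1,x\}$, give
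\begin{align*}
\frac{k(m-k)}{2m(m-1)}\,\mu_n&\le\uD(n,m,p,k)\\
&\le D(\cC_n,p,k,\phi_{\I})\le\mu_n.
\end{align*}
The factor on the left tends to $\alpha(1-\alpha)/2>0$. Thus both error probabilities have the same exponent as $\mu_n$, namely
\begin{equation*}
\limsup_{n\to\infty}\Big|-\frac1n\log\Pe(n,m,p)-\frac1n\log m\Big|^+.
\end{equation*}
Since $\frac1n\log m\to R$, this equals $|E(R,p)-R|^+$.
\end{IEEEproof}

\section{Continuity of the Reliability Function}\label{app:cont}

Continuity was proved in~\cite[App.~C]{TTV20} by splitting the block into two parts, following~\cite{SGB67}. To keep Theorem~\ref{thm:cap} self-contained, we give an elementary version of this splitting for BSC($p$).

Discarding a codeword with the largest conditional error probability shows that $\Pe(n,m,p)$ is non-decreasing in $m$. Hence $E(R,p)$ is non-increasing in $R$.

The channel can be realized by replacing each input bit, independently with probability $2p$, by a fair coin. Given that the last $n-n'$ bits are all replaced, any decoder acts as a randomized decoder for the code formed by the first $n'$ columns. Therefore
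\begin{equation}
\Pe(n,m,p)\ge(2p)^{n-n'}\Pe(n',m,p),\quad0\le n'\le n, \label{eq:puncture}
\end{equation}
where $\Pe(0,m,p)=1-1/m$. Taking $n'=0$ shows that $E(R,p)\le\log\frac1{2p}$.

For $0<R<R'$, take $n'=\lfloor nR/R'\rfloor$ and $m=\lceil2^{nR}\rceil$. Then $\Pe(n',m,p)\ge\Pe(n',\lceil2^{n'R'}\rceil,p)$, so~\eqref{eq:puncture} gives
\begin{equation*}
E(R,p)\le\Big(1-\frac R{R'}\Big)\log\frac1{2p}+\frac{R}{R'}E(R',p).
\end{equation*}
Consequently $0\le E(R,p)-E(R',p)\le(1-R/R')\log\frac1{2p}$, which proves continuity at every positive rate.

\section{Proof of Lemma~\ref{lem:groups}}\label{app:groups}
\begin{IEEEproof}
Fix a codebook, and define $\bfY$ and rivals as in Appendix~\ref{app:lower}. Choose $t$ disjoint groups of $s$ bees. Call a group \emph{confused} if one of its members has a rival in the same group. These $t$ events are independent. By~\eqref{eq:B}, applied to the $s$ barcodes of a group, each has probability at least $q$.

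Condition on $\bfY$, and let $T$ be the number of confused groups. From each of them select a bee $j$ and a rival $j'$ in that group. The $T$ pairs are disjoint. Reveal, one pair at a time, which of these bees are present. Before each step, fewer than $2t$ bees have been revealed. The unrevealed bees thus include at least $m-k-2t$ present ones and at least $k-2t$ absent ones, and all their arrangements are equally likely. Whatever has been revealed, the next pair has $j$ present and $j'$ absent with probability at least $\beta$, and this makes $\phi_{\J}$ err.

Given $\bfY$, the decoder is therefore correct with probability at most $(1-\beta)^T$. By independence of the groups,
\begin{equation*}
1-D(\cC,p,k,\phi_{\J})\le\mathbb{E}\big[(1-\beta)^T\big]\le(1-\beta q)^t.
\end{equation*}
The codebook was arbitrary, so the lemma follows.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:cap}}\label{app:cap}
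\begin{IEEEproof}
If $0<R<R_p^*$, then $E_{\uD}(R,p,\alpha)>0$ by Theorem~\ref{thm:main}, so $\liminf_{n}\uD(n,m,p,k)=0$. Hence $C_{\uD}(p,\alpha,\epsilon)\ge R_p^*$.

Now let $0<\delta<R-R_p^*$. Choose $R'$ with $R_p^*<R'<R-\delta$, and set $s=\lceil2^{nR'}\rceil$ and $t=\lfloor m/s\rfloor$. Then $\frac1n\log t\to R-R'>\delta$ and $t/m\to0$. So Lemma~\ref{lem:groups} applies for large $n$, and $\beta\to\alpha(1-\alpha)$. By~\eqref{eq:RF},
\begin{equation*}
\liminf_{n\to\infty}\frac1n\log\big(s\Pe(n,s,p)\big)=R'-E(R',p)>0,
\end{equation*}
and thus $q\to1$. For all large $n$ we then have $\beta qt\ge2^{n\delta}$, and Lemma~\ref{lem:groups} gives~\eqref{eq:double}. In particular, $\uD(n,m,p,k)\to1$ whenever $R>R_p^*$, so $C_{\uD}(p,\alpha,\epsilon)\le R_p^*$.
\end{IEEEproof}

\begin{thebibliography}{9}

\bibitem{TTV19}
A.~Tandon, V.~Y.~F. Tan, and L.~R. Varshney, ``The bee-identification problem: Bounds on the error exponent,'' \emph{IEEE Trans. Commun.}, vol.~67, pp.~7405--7416, 2019.

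\bibitem{TTV20}
A.~Tandon, V.~Y.~F. Tan, and L.~R. Varshney, ``On the bee-identification error exponent with absentee bees,'' arXiv:1910.10333, Oct. 2019. Numbering and comparisons refer to this version.

\bibitem{TM21}
R.~Tamir and N.~Merhav, ``Error exponents in the bee identification problem,'' arXiv:2011.09799, 2020.

\bibitem{KVY}
H.~M. Kiah, A.~Vardy, and H.~Yao, ``Efficient algorithms for the bee-identification problem,'' arXiv:2212.09952, 2022.

\bibitem{CKVY23}
J.~Chrisnata, H.~M. Kiah, A.~Vardy, and E.~Yaakobi, ``Bee identification problem for DNA strands,'' \emph{IEEE J. Sel. Areas Inf. Theory}, vol.~4, 2023.

\bibitem{SH22}
I.~Shomorony and R.~Heckel, ``Information-theoretic foundations of DNA data storage,'' \emph{Found. Trends Commun. Inf. Theory}, 2022; arXiv:2211.05552.

\bibitem{SGB67}
C.~E. Shannon, R.~G. Gallager, and E.~R. Berlekamp, ``Lower bounds to error probability for coding on discrete memoryless channels.~I,'' \emph{Inf. Control}, vol.~10, pp.~65--103, 1967.

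\bibitem{Gallager68}
R.~G. Gallager, \emph{Information Theory and Reliable Communication}. New York: Wiley, 1968.

\end{thebibliography}

\end{document}
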